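\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\title[Real Julia sets of high complexity]{An elementary proof that real
quadratic Julia sets can be arbitrarily hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complexity lower bounds, Julia sets, local symmetries, Baire category.}
\subjclass[2020]{68Q17, 37E05, 37F10}

\begin{document}

\begin{abstract}
Rojas and Yampolsky proved that every function $T(n)$ is a lower bound on the
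time complexity of the Julia set of $z^2+c$ for some real $c\in(-1.75,0)$. We
give a short, self-contained proof. In place of the theory of parabolic
implosion and of small copies of the Mandelbrot set, it uses the Intermediate
Value Theorem, normal families, and linearization at one repelling fixed point.
\end{abstract}

\maketitle

\section{Introduction}

The time needed to draw the Julia set $J_c$ of $f_c(z)=z^2+c$, by a machine
which can ask for the digits of $c$, depends strongly on the dynamics. It is
polynomial in the number of bits of precision for hyperbolic maps, by Braverman
\cite{Br1} and Rettinger \cite{Ret}, and for parabolic maps, by Braverman
\cite{Br2}. It can exceed any given bound for maps with a Siegel disk, by Binder,
Braverman and Yampolsky \cite{BBY}, and for maps with a Cremer point, by Dudko
and Yampolsky \cite{DY3}.

When $c$ is real there are no Siegel disks or Cremer points, and $J_c$ is always
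computable (see \cite{BY}). Polynomial time suffices for the Feigenbaum parameter
\cite{DY1} and for almost every real parameter \cite{DY2}. Nevertheless, Rojas
and Yampolsky \cite{RY} proved the following.

\begin{thm}
The Julia sets $J_c$ with $c\in(-1.75,0)$ include sets of arbitrarily high time
complexity.
\end{thm}

Their proof, the only earlier one we know of, finds two different Hausdorff limits
of Julia sets at each of certain parabolic parameters, and then defeats the
machines one at a time by induction. It relies on Fatou coordinates and the
Douady--Lavaurs theory of parabolic implosion \cite{Do}, on the existence of
primitive copies of the Mandelbrot set with suitable limiting phases, on the
density of repelling orbits for Lavaurs maps, and on the semicontinuity of Julia
sets and filled Julia sets.

The proof below needs none of these. Its tools are the theorems of Baire, Montel,
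Hurwitz and K{\oe}nigs, and all it uses about $J_c$ is that it is compact, is
completely invariant, and contains the repelling fixed points. A time bound makes
$c\mapsto J_c$ uniformly continuous on the set of parameters where the bound
holds. If the theorem failed, Baire's theorem would give a parameter at which
Julia sets have the same limit $L$ along many different sequences. Each of these
sequences produces a local symmetry of $L$, and together the symmetries force $L$
to be unbounded, which is absurd.

Several ideas are borrowed. The plan of comparing infinitely many ways of
approaching one parabolic parameter is that of \cite{RY}, and our symmetries play
the role of inverse Lavaurs maps. High complexity was obtained as a generic
property, in the Cremer case, in \cite{DY3}. The rescaling in
Lemma~\ref{l:rigid} follows Levin's method for symmetries of Julia sets
\cite{Le1,Le2}. The return maps of Lemma~\ref{l:return} are a real version of
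those of Eckmann and Epstein \cite{EE}. Extending real inverse branches to the
two half-planes is a standard device in interval dynamics \cite{MS}, and the link
between running time and modulus of continuity is standard in computable analysis
\cite{Ko}. No result of these works is assumed.

\section{Preliminaries}

\subsection*{Time complexity of compact sets}

We use the model of computation of \cite{RY}; see \cite{BY} for background. An
\emph{oracle} for $c\in\RR$ is a function $\phi$ on $\NN$ with
$\phi(m)\in2^{-m}\ZZ$ and $|\phi(m)-c|<2^{-(m-1)}$. An oracle Turing machine pays
$m$ units of time to read $\phi(m)$. A \emph{pixel of size $n$} is a point of
$2^{-n}(\ZZ+i\ZZ)$.

\begin{defn}
A machine $M$ \emph{computes} a compact set $K\subset\CC$ from $c$ if, given any
oracle for $c$, an integer $n$ and a pixel $x$ of size $n$, it halts with output
$0$ or $1$, and the following holds. The output is $1$ if the distance from $x$ to
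$K$ in the maximum norm is less than $2^{-n}$, and it is $0$ if this distance is
greater than $2\cdot2^{-n}$.
\end{defn}

Let $T_M(c,n)$ be the supremum of the running times of such a machine over the
oracles for $c$ and the pixels $x$ of size $n$ with $|x|\le2\max_{z\in K}|z|$.

\begin{defn}
A function $T:\NN\to\NN$ is a \emph{lower bound} on the time complexity of $K$ if
every machine $M$ which computes $K$ from $c$ has $T_M(c,n)\ge T(n)$ for
infinitely many $n$.
\end{defn}

Convergence of non-empty compact subsets of $\CC$ refers to the Hausdorff metric
$\dist_H$, which is complete. Convergence of holomorphic maps is locally uniform.

\subsection*{Quadratic Julia sets and the main result}

The Julia set $J_c$ is the boundary of the set of points with bounded orbit under
$f_c$. It is compact, it satisfies $f_c^{-1}(J_c)=J_c=-J_c$, and it contains the
repelling fixed points of $f_c$ \cite{Mil}. It is always to be computed from the
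parameter $c$.

\begin{mainthm}
For every $T:\NN\to\NN$ there is $c\in(-1.75,0)$ such that $T$ is a lower bound on
the time complexity of $J_c$.
\end{mainthm}

We will see that such parameters are residual in a set $X\subset(-1.75,-1.69)$
which does not depend on $T$.

\section{Proof of the Main Theorem}

\subsection{A repelling fixed point}

Throughout, $c$ ranges over $W=(-1.75,-1.69)$. It is convenient to change sign and
work with $Q_c=-f_c$. Then $Q_c^n=-f_c^n$ for $n\ge1$, and $Q_c^{-1}(J_c)=J_c$. The
point
$$a_c=\tfrac12\big(\sqrt{1-4c}-1\big)\in(0.89,\,0.92)$$
is fixed by $Q_c$ with multiplier $-2a_c<-1$, and it lies in $J_c$. The inverse
branch $\psi_c(x)=\sqrt{-c-x}$ maps $I=[-1,5/3]$ into $(0.15,1.66)\subset I$, and on
$I$ we have
\begin{equation}\label{e:psi}
\psi_c(x)-a_c=-\frac{x-a_c}{\psi_c(x)+a_c},\qquad \psi_c(x)+a_c>1.04 .
\end{equation}
So $\psi_c^n(x)-a_c$ has the sign of $(-1)^n(x-a_c)$, and it tends to $0$ uniformly
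in $(c,x)\in W\times I$. Put
$$P=\{c\in W:\ Q_c^m(0)=a_c\text{ for some }m\},\qquad X=\overline P\cap W.$$
These sets are not empty. Indeed, $f_c^5(0)$ is $1.30\ldots$ at $c=-1.75$ and
$0.80\ldots$ at $c=-1.69$. Hence it equals $a_c$ for some $c\in W$, and then
$Q_c^6(0)=a_c$.

\subsection{Local symmetries}

A \emph{symmetry} of a compact set $L$ is a non-constant holomorphic map
$g:D\to\CC$, defined on a domain $D$, such that $g^{-1}(L)=L\cap D$.

\begin{lemma}\label{l:limit}
Let $g_n:D\to\CC$ be a symmetry of $L_n$. If $L_n\to L$ and $g_n\to g$, where $g$ is
not constant, then $g$ is a symmetry of $L$.
\end{lemma}

\begin{proof}
If $z\in L\cap D$, take $z_n\in L_n$ tending to $z$. Then $g(z)=\lim g_n(z_n)\in L$.
Conversely, if $g(z)\in L$, take $w_n\in L_n$ tending to $g(z)$. By Hurwitz's theorem
there are $z_n\to z$ with $g_n(z_n)=w_n$ for large $n$. Then $z_n\in L_n$, so $z\in L$.
\end{proof}

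\begin{lemma}\label{l:rigid}
Let $c\in W$, and let $L$ be compact with $a_c\in L=Q_c^{-1}(L)$. Let $g_j$ be
symmetries of $L$ on a disk containing $a_c$ which converge to a univalent map $g$.
If $x_j\to a_c$ are real and $g_j(x_j)=g(a_c)$, then $x_j=a_c$ for all large $j$.
\end{lemma}

\begin{proof}
Put $\lambda=-2a_c<-1$. By K{\oe}nigs' theorem \cite[\S8]{Mil} there is a unique
entire function $\Lambda$ with
$$\Lambda(0)=a_c,\qquad\Lambda'(0)=1,\qquad\Lambda(\lambda t)=Q_c(\Lambda(t)).$$
By uniqueness it is real on $\RR$. The closed set $S=\{t:\Lambda(t)\in L\}$ contains
$0$ and satisfies $\lambda S=S$. Write $\Lambda^{-1}$ for the local inverse which
takes $a_c$ to $0$. For large $j$ the maps
$$h_j=\Lambda^{-1}\circ g^{-1}\circ g_j\circ\Lambda$$
are defined on a fixed neighborhood of $0$, and they converge to the identity. They
send points of $S$ to points of $S$, since $g$ is a symmetry of $L$ by
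Lemma~\ref{l:limit}. Also, $h_j$ vanishes at the real point $t_j=\Lambda^{-1}(x_j)$,
and $t_j\to0$.

Suppose that $t_j\ne0$ infinitely often. Along a subsequence, choose $n_j\to\infty$
so that $\lambda^{n_j}t_j\to\tau\in\RR\setminus\{0\}$. The maps
$t\mapsto\lambda^{n_j}h_j(\lambda^{-n_j}t)$ vanish at $\lambda^{n_j}t_j$, and their
derivatives tend to $1$ uniformly on compact subsets of $\CC$. So they converge to
$t\mapsto t-\tau$, and $S-\tau\subset S$. Since $\lambda S=S$, it follows that
$S-\lambda^{-n}\tau\subset S$ for every $n$. These translations are arbitrarily short
and go in both directions, so the closed set $S$ is a union of horizontal lines.

In particular $\RR\subset S$. Thus $L$ contains a real neighborhood of $a_c$, hence
$\psi_c^n(I)$ for large $n$, and hence $I$. For small real $y$, the number
$-Q_c^2(iy)$ is real and close to $c^2+c\in(1,5/3)$, so it lies in $I$. As $L=-L$, we
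conclude that $L$ contains a vertical segment centered at $0$. For large $n$, the map
$\Lambda^{-1}\circ\psi_c^n$ is real and conformal near $0$, and it takes a piece of
this segment to an arc in $S$ which crosses $\RR$ at a right angle. Therefore $S$
contains a horizontal strip around $\RR$, and $\lambda S=S$ gives $S=\CC$. Then
$\Lambda$ is bounded, contrary to Liouville's theorem.
\end{proof}

\subsection{Failure of uniform continuity}

Near a parameter in $P$, a suitable iterate has an inverse branch of the form
$\sqrt{R_c}$, where $R_c$ changes sign as $c$ varies.

\begin{lemma}\label{l:return}
Let $U_0\subset W$ be an open interval which meets $P$. There are an open interval
$U\subset U_0$, an integer $p\ge1$, a sign $\eps=\pm1$, and a real-analytic family of
maps $R_c:[0,1]\to(-\frac14,\frac14)$, $c\in U$, with $R_c'>0$, such that for
$F_c=\eps Q_c^p$:
\begin{itemize}
\item[i)] if $x^2=R_c(y)$, then $F_c(x)=y$;
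\item[ii)] $R_c$ is positive on $[0,\frac12]$ for some $c\in U$, and negative on
$[0,\frac12]$ for another.
\end{itemize}
\end{lemma}

\begin{proof}
Take $c_0\in U_0$ and $m$ with $Q_{c_0}^m(0)=a_{c_0}$. Write $Q_c^m(x)=H_c(x^2)$ and
$v_c=H_c(0)$. The orbit of $0$ under $Q_{c_0}$ never returns to $0$, so
$H_{c_0}'(0)\ne0$ by the chain rule. By the Inverse Function Theorem there are open
intervals $U\ni c_0$ and $V\ni a_{c_0}$ and a real-analytic family of inverse
branches $H_c^{-1}:V\to(-\frac14,\frac14)$, $c\in U$, all increasing or all
decreasing. Shrink $U$ so that $U\subset U_0$ and, for all $c\in U$ and all large $n$,
we have $v_c\in V$, $H_c^{-1}(v_c)=0$ and $\psi_c^n(I)\subset V$. Set
$$p=m+n,\qquad R_c(y)=H_c^{-1}\big(\psi_c^n(\eps y)\big),$$
with $\eps$ chosen to make $R_c'>0$. Then i) holds.

The polynomials $c\mapsto Q_c^m(0)$ and $c\mapsto Q_c^{m+1}(0)$ have different
degrees, so $v_{c_1}\ne a_{c_1}$ for some $c_1\in U$. Consider the sign of
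$\psi_c^n(y)-v_c$ for $|y|\le\frac12$. By \eqref{e:psi}, it is $(-1)^{n+1}$ at $c=c_0$,
while at $c=c_1$ it is the sign of $a_{c_1}-v_{c_1}$ for all large $n$. Choosing the
parity of $n$ to make these signs opposite gives ii).
\end{proof}

\begin{prop}\label{p:main}
Let $U_0\subset W$ be an open interval which meets $P$, and let $E\subset W$ satisfy
$P\cap U_0\subset\overline E$. Then $c\mapsto J_c$ is not uniformly continuous on $E$.
\end{prop}

\begin{proof}
Suppose that it is. Then it extends from $E$ to a continuous family of compact sets
$L_c$, $c\in\overline E$. By continuity and Lemma~\ref{l:limit},
$a_c\in L_c=Q_c^{-1}(L_c)$. Take $U$, $R_c$ and $F_c$ from Lemma~\ref{l:return}. Since
$L_c=-L_c$, we also have $F_c^{-1}(L_c)=L_c$.

\medskip\noindent
{\bf Step 1: a tangency.}
The continuous function
$$\mu(c)=\max_{0\le y\le1}\big(R_c(y)-y^2\big)$$
takes both signs on $U$, by ii) and the bound $R_c<\frac14$. So it has a zero $r\in U$
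which is a limit of parameters with $\mu<0$. As $R_r'(0)>0$, the maximum $\mu(r)$ is
not attained at $y=0$. Hence $R_r(0)<0$, and $R_r(w)=w^2$ for some $w\in(0,\frac12)$.
From now on we only consider $c$ so close to $r$ that $R_c(0)<0$. Define
$$G_c=\sqrt{\max(R_c,0)}:\ [0,1]\to[0,\tfrac12).$$
This map is continuous in $(c,y)$, is non-decreasing in $y$, and fixes $0$. Where it is
positive, it is a strictly increasing analytic inverse branch of $F_c$. The map $G_r$
sends $[w,1]$ into itself. On the other hand, if $\mu(c)<0$, then $G_c(y)<y$ for all
$y>0$, and every orbit of $G_c$ tends to $0$.

\medskip\noindent
{\bf Step 2: parameters in $P$ which tend to $r$.}
The points $b_j(c)=\psi_c^j(-a_c)$ are mapped to $a_c$ by $Q_c^{j+1}$. By
\eqref{e:psi}, they differ from $a_c$ and tend to it uniformly in $c$. Fix $j$ so large
that $b_j(c)\in(\frac12,1)$ for all $c$, and put
$$y_i=y_i(c)=G_c^i(b_j(c)).$$
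By Step 1, $R_c(y_k(c))$ is positive for all $k$ when $c=r$, and negative for all large
$k$ when $\mu(c)<0$. The Intermediate Value Theorem gives a sequence of parameters
$c\to r$, each with an integer $k=k(c)\ge2$, such that $R_c(y_k)=0$. For such a
parameter $y_k\ne0=y_{k+1}$. Since $G_c$ fixes $0$, all of $y_0,\dots,y_k$ are positive,
and so
\begin{equation}\label{e:chain}
R_c(y_i)=y_{i+1}^2\qquad(0\le i\le k).
\end{equation}
By i), the orbit of $0$ under $F_c$ begins
$$0\mapsto y_k\mapsto y_{k-1}\mapsto\dots\mapsto y_0=b_j(c).$$
Thus an iterate of $Q_c$ takes $0$ to $\pm b_j(c)$, and
$c\in P\cap U_0\subset\overline E$. It follows that $r\in\overline E$ and $L_c\to L_r$.

Letting $c\to r$ in \eqref{e:chain} with $i=k$ and $i=k-1$, we get $R_r(F_r(0))=0$ and
$R_r(F_r^2(0))=F_r(0)^2$. The first equation shows that $F_r(0)\ne0$, and then the two
together give
\begin{equation}\label{e:distinct}
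F_r^2(0)\ne F_r(0).
\end{equation}

\medskip\noindent
{\bf Step 3: symmetries of $L_r$.}
Let $d=G_r(\frac12)$, and let $D$ be the open disk with diameter $(d,1)$. The map $G_r$
is strictly increasing from $[w,1]$ to $[w,\frac12)$. Hence $G_r^2(1)<d$, and $D$
contains both $y$ and $G_r(y)$ for every $y\in(\frac12,1)$.

Let $c$ be a parameter from Step 2. If it is close enough to $r$, then $y_0,y_1\in D$
and $y_2\le G_c^2(1)<d$. By \eqref{e:chain} and induction, $G_c^i>y_{i+2}\ge0$ on
$(d,1)$ for $0\le i\le k-1$. So $G_c^{k-1}$ is an analytic inverse branch of the
polynomial $F_c^{k-1}$ on $(d,1)$. All critical values of this polynomial are real, so
the branch continues analytically to the upper and lower halves of $D$. Being an
inverse branch, the resulting map on $D$ is univalent and is a symmetry of $L_c$. It is
bounded by $2$, because $|z|>2$ implies $|Q_c(z)|>2$. It sends $y_0$ to
$y_{k-1}=F_c^2(0)$ and $y_1$ to $y_k=F_c(0)$.

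Let $c\to r$, and put $x_j=b_j(r)$. By Montel's theorem, a subsequence of these maps
converges to a map $g_j:D\to\CC$ with
$$|g_j|\le2,\qquad g_j(x_j)=F_r^2(0),\qquad g_j(G_r(x_j))=F_r(0).$$
By \eqref{e:distinct} it is not constant. So it is univalent by Hurwitz's theorem, and
it is a symmetry of $L_r$ by Lemma~\ref{l:limit}.

Finally, let $j\to\infty$; neither $r$ nor $D$ depends on $j$. A subsequence of the
$g_j$ converges to a map $g$ with $g(a_r)=F_r^2(0)$ and $g(G_r(a_r))=F_r(0)$, which is
univalent for the same reason. Now $g_j(x_j)=g(a_r)$, while the real points $x_j$ tend
to $a_r$ and differ from it. This contradicts Lemma~\ref{l:rigid}.
\end{proof}

\subsection{Finding Julia sets of high complexity}

Fix $T:\NN\to\NN$. For a machine $M$ and $N\in\NN$, let $E_{M,N}$ be the set of
$c\in X$ such that $M$ computes $J_c$ from $c$ and $T_M(c,n)<T(n)$ for all $n\ge N$.

\begin{lemma}\label{l:modulus}
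The map $c\mapsto J_c$ is uniformly continuous on $E_{M,N}$.
\end{lemma}

\begin{proof}
Let $n\ge N$, and let $c,c'\in E_{M,N}$ satisfy $|c-c'|<2^{-T(n)}$. Define an oracle
for $c$ by taking for $\phi(m)$ a point of $2^{-m}\ZZ$ nearest to $c$. For $m\le T(n)$
we have $|\phi(m)-c'|<2^{-(m-1)}$, so some oracle $\phi'$ for $c'$ agrees with $\phi$
at all such $m$.

Given $z\in J_c$, let $x$ be a pixel of size $n$ nearest to $z$. Since $|x-z|<a_c$ and
$a_c\in J_c$, the time bound applies to $x$. With the oracle $\phi$, the machine
therefore outputs $1$ at $x$ in fewer than $T(n)$ steps. With $\phi'$ it performs the
same computation, so $x$ is within $2\cdot2^{-n}$ of $J_{c'}$ in the maximum norm. Hence
$z$ is within Euclidean distance $4\cdot2^{-n}$ of $J_{c'}$. Exchanging $c$ and $c'$, we
obtain $\dist_H(J_c,J_{c'})\le4\cdot2^{-n}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{l:modulus} and Proposition~\ref{p:main}, each of the countably many sets
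$E_{M,N}$ is nowhere dense in $X=\overline P\cap W$. The space $X$ is non-empty and
locally compact. By Baire's theorem, the parameters which lie in no $E_{M,N}$ form a
residual, and hence non-empty, subset of $X\subset(-1.75,0)$. For each such $c$, every
machine $M$ which computes $J_c$ has $T_M(c,n)\ge T(n)$ for infinitely many $n$.
\end{proof}

\begin{thebibliography}{BBY06}

\bibitem[BBY06]{BBY}
I.~Binder, M.~Braverman, and M.~Yampolsky, \emph{On computational complexity of Siegel
Julia sets}, Comm. Math. Phys. \textbf{264} (2006), 317--334.

\bibitem[Bra04]{Br1}
M.~Braverman, \emph{Computational complexity of Euclidean sets: hyperbolic Julia sets
are poly-time computable}, Master's thesis, University of Toronto, 2004.

\bibitem[Bra06]{Br2}
M.~Braverman, \emph{Parabolic Julia sets are polynomial time computable}, Nonlinearity
\textbf{19} (2006), 1383--1401.

\bibitem[BY09]{BY}
M.~Braverman and M.~Yampolsky, \emph{Computability of Julia sets}, Algorithms and
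Computation in Mathematics, vol.~23, Springer, 2009.

\bibitem[Dou94]{Do}
A.~Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Complex
dynamical systems, Proc. Sympos. Appl. Math., vol.~49, Amer. Math. Soc., 1994, 91--138.

\bibitem[DY16]{DY1}
A.~Dudko and M.~Yampolsky, \emph{Poly-time computability of the Feigenbaum Julia set},
Ergodic Theory Dynam. Systems \textbf{36} (2016), doi:10.1017/etds.2015.24.

\bibitem[DY17]{DY2}
A.~Dudko and M.~Yampolsky, \emph{Almost every real quadratic polynomial has a poly-time
computable Julia set}, arXiv:1702.05768.

\bibitem[DY19]{DY3}
A.~Dudko and M.~Yampolsky, \emph{On computational complexity of Cremer Julia sets},
arXiv:1907.11047.

\bibitem[EE85]{EE}
J.-P.~Eckmann and H.~Epstein, \emph{Scaling of Mandelbrot sets generated by critical
point preperiodicity}, Comm. Math. Phys. \textbf{101} (1985), 283--289.

\bibitem[Ko91]{Ko}
K.-I~Ko, \emph{Complexity theory of real functions}, Birkh\"auser, 1991.

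\bibitem[Lev90]{Le1}
G.~Levin, \emph{Symmetries on the Julia set}, Math. Notes \textbf{48} (1990),
1126--1131.

\bibitem[Lev24]{Le2}
G.~Levin, \emph{On symmetries of the IFS attractor}, arXiv:2402.03718.

\bibitem[MS93]{MS}
W.~de~Melo and S.~van~Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Mil06]{Mil}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University
Press, 2006.

\bibitem[Ret05]{Ret}
R.~Rettinger, \emph{A fast algorithm for Julia sets of hyperbolic rational functions},
Electron. Notes Theor. Comput. Sci. \textbf{120} (2005), 145--157.

\bibitem[RY19]{RY}
C.~Rojas and M.~Yampolsky, \emph{Real quadratic Julia sets can have arbitrarily high
complexity}, arXiv:1904.06204.

\end{thebibliography}

\end{document}
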